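\documentclass[a4paper,twoside,11pt]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,tikz-cd}
\usepackage{hyperref}

\newcommand{\CCC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\sD}{\mathrm{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Rext}{R^{\mathrm{ext}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\DAlg}{DAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
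\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\title[Derived blow-ups in arbitrary affine centers]{The functor of points of derived blow-ups in arbitrary affine centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the functor of points of the derived blow-up in an arbitrary nonconnectively affine center, in any geometric context in the sense of Ben-Bassat--Hekking. The blow-up classifies those virtual Cartier divisors which are nowhere the restriction of an honest Cartier divisor lying in the fibers of the center. A description was previously available only for closed immersions, in terms of strict divisors, and under a covering assumption on the context. We remove this assumption, and extend the description by strict divisors to centers with formally smooth classical fibers. The latter result rests on a connectivity theorem for the Rees algebra of an arbitrary affine morphism.

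In derived algebraic geometry, the exceptional divisor turns out to be the projectivized complement of the fiberwise intrinsic normal cone. Consequently, the blow-up in an affine center of finite type classifies strict divisors if and only if the classical fibers of the center are smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Ben-Bassat and Hekking \cite{BH} attach a Rees algebra $\RR_{Z/X}$ and a blow-up $\Bl_ZX=\Proj\RR_{Z/X}$ to every affine morphism $Z\to X$ in a geometric context. Their framework contains derived algebraic geometry and several kinds of derived analytic geometry. Gardner and Hekking \cite{GH} have since constructed the Rees algebra of every nonconnectively affine morphism.

Much less is known about what these blow-ups classify. The last of the main theorems of \cite{BH} says that $\Bl_ZX$ classifies strict virtual Cartier divisors over $Z\to X$, under two hypotheses: $Z\to X$ is a closed immersion of connective stacks, and the context satisfies a covering assumption \cite[Ass.~4.25, Thm.~4.26]{BH}. In this paper we describe the functor of points with neither hypothesis. It turns out that strictness is not the right condition in general.

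\subsection*{Main results}
Fix a geometric context $\CCC$. A virtual Cartier divisor over $Z\to X$ consists of a morphism $T\to X$, a virtual Cartier divisor $D\to T$, and a morphism $D\to Z$ over $X$. Such data are classified by the deformation stack $\cD_{Z/X}=[\sD_{Z/X}/\G_m]$. The divisor is \emph{strict} if there is no nonempty $T$-stack over which $D\to Z$ extends to a lift of $T\to X$ to $Z$.

For $T=\Spec A$, call the divisor \emph{vertical} if it is the pullback, along a section of some $\Spec C\to T$, of a divisor $\Spec C/g\to\Spec C$ over $Z\to X$ for which the $A$-linear map $(1,g)\colon A\oplus C\to C$ has a retraction (Definition~\ref{Def:Vertical}). If $A$ is a field and $C$ is discrete, the last condition says that $g$ cuts out a nonempty effective Cartier divisor in the classical sense. A divisor is \emph{nowhere vertical} if it has no nonempty vertical pullback.

\begin{reptheorem}{Thm:FOP}
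Let $Z\to X$ be a nonconnectively affine morphism of $\CCC$-stacks. There is a natural monomorphism $\Bl_ZX\to\cD_{Z/X}$, which identifies $\Bl_ZX$ with the stack of nowhere vertical virtual Cartier divisors over $Z\to X$. Every such divisor is strict.
\end{reptheorem}

Nothing is assumed here about the context, and neither the center nor the test objects need be connective. The class of centers consists of all morphisms whose deformation space is the spectrum of an algebra (Remark~\ref{Rem:Maximal}).

To specialize to connective geometry, we need to control the negative homotopy of the Rees algebra. Let $\II$ be the fiber of $\OO_X\to\OO_Z$, and write $\V(\II)$ for the nonconnective spectrum of $\LSym\II$.

\begin{reptheorem}{Thm:Conn}
Let $Z\to X$ be an affine morphism of $\CCC_{\geq0}$-stacks. The pullback of a connective affine along either of the morphisms
\[
\sD_{Z/X}\to\V(\II),\qquad X\to\Spec\RR_{Z/X}
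\]
is a connective affine.
\end{reptheorem}

For a closed immersion, the first statement recovers the connectivity of the extended Rees algebra \cite[Thm.~4.22]{BH}. In general, it says that all nonconnectivity of the deformation space comes from the linear stack $\V(\II)$. This is one precise form of the link between nonconnectivity and stackiness anticipated in the introduction of \cite{BH}. Using the second statement, we prove:

\begin{reptheorem}{Thm:Strict}
Let $Z\to X$ be an affine morphism of $\CCC_{\geq0}$-stacks with formally smooth fibers, for example a closed immersion. A virtual Cartier divisor over $Z\to X$ on a $\CCC_{\geq0}$-stack is a point of $\Bl_ZX$ if and only if it is strict.
\end{reptheorem}

The condition on the fibers is Definition~\ref{Def:Fibers}. In derived algebraic geometry, the general answer takes a classical form.

\begin{reptheorem}{Thm:Cone}
Let $Z\to X$ be an affine morphism of derived stacks. A virtual Cartier divisor $D\to T$ over $Z\to X$, with $T$ a derived stack, is a point of $\Bl_ZX$ if and only if the following hold for every field-valued point $\Spec k\to T$.
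\begin{enumerate}
\item If the point is not on $D$, then the fiber $Z_k$ is empty.
\item If the point is on $D$, then its normal vector is not in the intrinsic normal cone of the classical truncation of $Z_k$.
\end{enumerate}
\end{reptheorem}

It follows that the range of Theorem~\ref{Thm:Strict} is optimal for centers of finite type.

\begin{reptheorem}{Thm:Range}
Let $Z\to X$ be an affine morphism of derived stacks whose classical geometric fibers are of finite type. Then $\Bl_ZX$ classifies strict virtual Cartier divisors on derived stacks if and only if these fibers are smooth.
\end{reptheorem}

We do not prove such a converse in other contexts. Nor do we improve the supplementary affineness statement \cite[Thm.~4.26(3)]{BH}.

\subsection*{Synopsis}
Earlier work is discussed in \S\ref{Sec:Earlier}. In \S\ref{Sec:Rees} we embed the blow-up in the deformation stack, and in \S\ref{Sec:Vertical} we identify its image. Connective centers are treated in \S\ref{Sec:Connective}. The results specific to derived algebraic geometry are in \S\ref{Sec:DAG}, together with examples.

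\subsection*{Notation \& conventions}
We use the language of \cite{Raksit,BH}. An \emph{algebra} is a derived $\CCC$-algebra, not necessarily connective, and $\Spec$ denotes the nonconnective spectrum. The empty stack is $\Spec0$. Tensor products are derived, and indexing is homological. An element $g\in C$ is a map from the unit to $C$, and $C/g$ is the derived quotient. We regard $\CCC_{\geq0}$-stacks as a full subcategory of $\CCC$-stacks. This subcategory is closed under limits and colimits, and is generated under colimits by the connective affines \cite[\S3]{BH}.

Homogeneous degrees are called \emph{weights}, and $M\langle n\rangle$ is the module $M$ placed in weight $n$. The variable $u=t^{-1}$ has weight $-1$. We use two facts on gradings from \cite[\S\S2--3]{BH}. First, $Q\mapsto Q_{\geq0}$ is right adjoint to the inclusion of $\N$-graded algebras into $\Z$-graded ones. Second, for $\N$-graded $Q$, the projection $\epsilon\colon Q\to Q_0$ is the universal graded map to an algebra concentrated in weight $0$.

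\section{Earlier descriptions of derived blow-ups}
\label{Sec:Earlier}

\subsection*{Closed centers}
Derived blow-ups were introduced by Kerz--Strunk--Tamme \cite{KST}. Khan and Rydh described them in terms of virtual Cartier divisors for quasi-smooth centers \cite{KR}, and Hekking constructed them from Rees algebras for all closed centers \cite{Hekking}. Hekking--Khan--Rydh proved that, for any closed immersion of derived stacks, the blow-up classifies excessive virtual Cartier divisors \cite[Cor.~B, Thm.~4.7]{HKR}. They also showed that the closure of the generic fiber in the classical truncation of $\sD_{Z/X}$ is a degeneration to the intrinsic normal cone of Behrend--Fantechi \cite{BF}. Theorem~\ref{Thm:Cone} involves this cone for the fibers of $Z\to X$.

The extension to geometric contexts in \cite[Thm.~4.26]{BH} assumes the following: for every connective $\N$-graded algebra $Q$ generated in weight $1$, the loci $\Spec Q[1/f]$ with $f\in Q_1$ cover $\Spec Q\setminus\Spec Q_0$. This is a real restriction. In the context of $\Z$-graded abelian groups it fails for every topology, since a nontrivial twist of the unit has no nonzero elements. The blow-up in a closed center is treated in \cite{BH} as a $\CCC_{\geq0}$-stack, and we read the theorem as a statement about connective test objects. Example~\ref{Ex:Periodic} shows that this reading is necessary.

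\subsection*{Other centers}
The extended Rees algebra of an arbitrary map of derived rings is constructed in \cite[Thm.~E]{GH}. As explained there, over $\Z$ it is Antieau's Hodge-filtered infinitesimal cohomology \cite[Def.~9.1]{Antieau}. For the blow-up, \cite[Rem.~4.29]{BH} proposes that the description by strict divisors extends to all affine centers under a stronger covering assumption. By Theorem~\ref{Thm:Range}, that description does not extend to all affine centers in derived algebraic geometry. We know of no earlier description of the blow-up beyond closed immersions. Our proofs do not use \cite[Thms.~4.22, 4.26]{BH}.

\section{Rees algebras}
\label{Sec:Rees}

\subsection*{The extended Rees algebra}
The material of this subsection is known \cite{BH,GH,Antieau}. We include the arguments in the form that we need.

Let $A$ be an algebra. The functor
\[
\DAlg^\Z_{A[u]}\to\DAlg_A,\qquad Q\mapsto(Q/u)_0
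\]
is given on underlying modules by the cofiber of $u\colon Q_1\to Q_0$. It therefore preserves limits and sifted colimits, and has a left adjoint $B\mapsto\Rext=\Rext_{B/A}$. This left adjoint commutes with base change in $A$.

Let $C$ be an ungraded $A[u]$-algebra, and let $g$ be the image of $u$. The right adjoint to forgetting the grading sends $C$ to $C[v^{\pm1}]$, with $v$ of weight $1$ and $u\mapsto gv^{-1}$. Hence
\begin{equation}
\label{Eq:UP}
\DAlg_{A[u]}(\Rext,C)\simeq\DAlg_A(B,C/g).
\end{equation}

\begin{Lem}
\label{Lem:Rees}
Let $A\to B$ be a map of algebras, with fiber $I$.
\begin{enumerate}
\item Suppose that $B=\LSym_A(M)$, and put $F=M[-1]$. Then $\Rext\simeq\LSym_{A[u]}(F')$, where $F'$ is the cofiber of
\[
u\colon F\langle0\rangle\otimes_AA[u]\to F\langle1\rangle\otimes_AA[u].
\]
\item In general, $\Rext[1/u]\simeq A[t^{\pm1}]$, and $u\colon\Rext_{n+1}\to\Rext_n$ is invertible for $n<0$. Moreover $\Rext_0\simeq A$ and $\Rext_1\simeq I$, naturally in $B$.
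\end{enumerate}
\end{Lem}

\begin{proof}
A graded $A[u]$-linear map $F'\to Q$ is a map from $F$ to the fiber of $u\colon Q_1\to Q_0$, that is, a map $M\to(Q/u)_0$. This proves (1).

We have $F'[1/u]=0$ and $F'/u\simeq M\langle0\rangle\oplus F\langle1\rangle$. Thus, for free $B$,
\[
A[t^{\pm1}]\xrightarrow{\sim}\Rext[1/u],\qquad(\Rext/u)_n=0\quad(n<0),\qquad B\xrightarrow{\sim}(\Rext/u)_0.
\]
These statements are stable under geometric realizations in $B$, so they hold for all $B$ by the bar resolution. The second says that $u\colon\Rext_{n+1}\to\Rext_n$ is invertible for $n<0$. The first then gives $\Rext_0\simeq A$, and the third gives $\Rext_1\simeq I$.
\end{proof}

The \emph{Rees algebra} is $R=\Rext_{\geq0}$. It comes with the \emph{vertex} $\epsilon\colon R\to A$, whose fiber we write $R_+$. Truncating $\Rext\to A[t^{\pm1}]$ gives a graded map $R\to A[t]$.

\subsection*{The blow-up as a subobject}
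Let $Z\to X$ be nonconnectively affine. By compatibility with base change, the algebras above define quasi-coherent algebras $\RR^{\mathrm{ext}}_{Z/X}$ and $\RR_{Z/X}$ on $X$. By \eqref{Eq:UP}, the spectrum of the former is the deformation space $\sD_{Z/X}$. As in \cite[Def.~4.23]{BH}, put
\[
\Bl_ZX=[U/\G_m],\qquad U=(\Spec\RR_{Z/X})\setminus X.
\]
Here $U$ is the pseudocomplement of the vertex. Locally on $X$, it parametrizes the $R$-algebras $S$ with $S\otimes_RA=0$.

\begin{Lem}
\label{Lem:Torsion}
Let $S$ be an $R$-algebra with $S\otimes_RA=0$. Then $S\to S\otimes_R\Rext$ is invertible. If $f\in S$ corresponds to $u$, then $S\otimes_RA[t]\simeq S[1/f]$.
\end{Lem}

\begin{proof}
Let $M$ be a graded $R$-module whose weights are bounded above. We claim that $S\otimes_RM=0$. The module $M$ is the colimit of its truncations $M_{\geq n}$, and each of these is a finite extension of modules concentrated in a single weight. So assume that $M$ is concentrated in weight $n$. By the bar construction, the $R$-linear composite $M\to A\otimes_RM\to(A\otimes_RM)_n$ is invertible. Hence $M$ is restricted along $\epsilon$, and the claim follows.

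Applied to the cofibers of $R\to\Rext$ and $A[t]\to A[t^{\pm1}]$, this gives the first statement, as well as
\[
S\otimes_RA[t]\simeq S\otimes_R\Rext[1/u]\simeq S[1/f].\qedhere
\]
\end{proof}

\begin{Def}
A \emph{divisor over $A\to B$} is a pair $\delta=(f,\varphi)$, with $f\in A$ and $\varphi\colon B\to A/f$ a map of $A$-algebras. By \eqref{Eq:UP}, this is the same as a map $\xi\colon\Rext\to A$ of $A$-algebras, where $f=\xi(u)$. Write $A_\xi$ for $A$ regarded as an algebra via $\xi$, and put
\[
P_\delta=A\otimes_RA_\xi,
\]
where the left factor is an $R$-algebra via $\epsilon$.

We say that $\delta$ \emph{lifts} if $\varphi$ factors through a map of $A$-algebras $B\to A$. It is \emph{strict} if it lifts over no nonzero $A$-algebra.
\end{Def}

The $A$-algebra $P_\delta$ corepresents homotopies between $\epsilon$ and $\xi|_R$, and it commutes with base change.

Let $D\to T$ be a virtual Cartier divisor over $Z\to X$. A map $\Spec A\to T\times_{\cD_{Z/X}}\sD_{Z/X}$ is an $A$-point of $T$ together with an equation for the pullback of $D$. It determines a divisor over $A\to B$, where $\Spec B=Z\times_X\Spec A$. We call the divisors obtained in this way the \emph{local forms} of $D\to T$. They are closed under base change. The divisor $D\to T$ is strict in the sense of \cite[Def.~4.20]{BH} if and only if all its local forms are strict, and the strict divisors form a subobject of $\cD_{Z/X}$ \cite[Prop.~4.21]{BH}.

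\begin{Cor}
\label{Cor:Mono}
The blow-up is naturally a subobject of $\cD_{Z/X}$. A divisor $D\to T$ is a point of $\Bl_ZX$ if and only if $P_\delta=0$ for all its local forms $\delta$. If $T$ is a $\CCC_{\geq0}$-stack, then both this condition and strictness can be checked on the local forms with $A$ connective.
\end{Cor}

\begin{proof}
By Lemma~\ref{Lem:Torsion}, the equivariant map $\sD_{Z/X}\to\Spec\RR_{Z/X}$ is invertible over $U$. So $U$ is an equivariant subobject of $\sD_{Z/X}$, whose points are the $\delta$ with $P_\delta=0$. Passing to quotients gives the first claim. The second follows because $\sD_{Z/X}\to\cD_{Z/X}$ is an effective epimorphism.

If $T$ is a $\CCC_{\geq0}$-stack, then so is $T\times_{\cD_{Z/X}}\sD_{Z/X}\simeq T\times_{B\G_m}*$. This stack is then a colimit of connective affines, which gives the last claim.
\end{proof}

\section{Vertical divisors and blow-ups}
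\label{Sec:Vertical}

Throughout this section, $A\to B$ is an arbitrary map of algebras.

\subsection*{Vertical divisors}
\begin{Def}
A \emph{split Cartier divisor} over $A$ is an $A$-algebra $C$ with an element $g\in C$, such that $(1,g)\colon A\oplus C\to C$ has an $A$-linear retraction.
\end{Def}

In this case both $g\colon C\to C$ and $A\to C/g$ have $A$-linear retractions.

\begin{Def}
\label{Def:Vertical}
A divisor $\delta=(f,\varphi)$ over $A\to B$ is \emph{vertical} if there are a split Cartier divisor $(C,g)$ over $A$, maps of $A$-algebras
\[
\psi\colon B\to C/g,\qquad\sigma\colon C\to A,
\]
and an identification $\sigma(g)\simeq f$, such that $\varphi$ is the composite $B\to C/g\to A/f$. A virtual Cartier divisor over $Z\to X$ is \emph{nowhere vertical} if it has no vertical local form with $A\neq0$.
\end{Def}

By \eqref{Eq:UP}, verticality means that $\xi$ factors as $\Rext\to C\to A$, where $C$ and the image of $u$ form a split Cartier divisor. It is stable under base change.

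\begin{Lem}
\label{Lem:Strict}
Let $\delta=(f,\varphi)$ be a divisor over $A\to B$.
\begin{enumerate}
\item If $P_\delta=0$, then $\delta$ is strict.
\item If $\delta$ is strict and vertical, then $A[1/f]=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), by base change it suffices to show that $A=0$ if $P_\delta=0$ and $\delta$ lifts. In that case $\xi$ factors through the graded map $\Rext\to B[u]$ which corresponds to $B\simeq(B[u]/u)_0$. The restriction of this map to $R$ factors through $B[u]_{\geq0}=B\langle0\rangle$, and hence through $\epsilon$. So $\xi|_R\simeq\epsilon$, which gives an algebra map $P_\delta\to A$. Thus $A=0$.

For (2), note that $\delta$ lifts over $B[1/f]$, since this is a $B$-algebra in which $f$ is invertible. Hence $B[1/f]=0$. As $C/g$ is a $B$-algebra, also $(C/g)[1/f]=0$, and $A[1/f]$ is a retract of this module.
\end{proof}

\subsection*{The functor of points}
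The next two propositions show that $P_\delta$ detects verticality.

\begin{Prop}
\label{Prop:NullVertical}
The base change of $\delta$ to $P_\delta$ is vertical.
\end{Prop}

\begin{proof}
After this base change, we have $\xi|_R\simeq\epsilon$ as maps of $A$-algebras. Put $C=A\otimes_R\Rext$, and let $g$ be the image of $u$. The homotopy gives a factorization of $\xi$ through a map of $A$-algebras $\sigma\colon C\to A$. We show that $(C,g)$ is a split Cartier divisor.

Regard $u$ as a graded map from the twist of $\Rext$ with $\Rext_{n+1}$ in weight $n$ to $\Rext$, and truncate it to nonnegative weights. Forgetting gradings, we obtain a square of $R$-modules
\begin{center}
\begin{tikzcd}
R_+\ar[r,"\tau"]\ar[d,"\iota"'] & R\ar[d]\\
\Rext\ar[r,"u"] & \Rext,
\end{tikzcd}
\end{center}
whose vertical maps are the inclusions. The induced map on vertical cofibers is invertible by Lemma~\ref{Lem:Rees}, so the square is a pushout. Applying $A\otimes_R(-)$ gives a cofiber sequence of $A$-modules
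\[
A\otimes_RR_+\xrightarrow{(\bar\tau,-\bar\iota)}A\oplus C\xrightarrow{(1,g)}C.
\]
It suffices to show that $\bar\iota$ and $\bar\tau$ are null.

The map $\bar\iota$ factors through the map $A\otimes_RR_+\to A$ induced by $R_+\to R$. The latter is null, because it is the fiber of $A\to A\otimes_RA$, which is split by multiplication. By the square, the composite of $\bar\tau$ with the unit $A\to C$ is $g\bar\iota\simeq0$. Since $\sigma$ is a retraction of the unit, $\bar\tau$ is null as well.
\end{proof}

\begin{Prop}
\label{Prop:VerticalNull}
If $\delta$ is vertical and $P_\delta=0$, then $A=0$.
\end{Prop}

\begin{proof}
By Lemmas~\ref{Lem:Strict} and~\ref{Lem:Torsion}, we have
\begin{equation}
\label{Eq:Vanish}
A_\xi\otimes_RA[t]\simeq A[1/f]=0.
\end{equation}
Choose $C,g,\psi,\sigma$ as in Definition~\ref{Def:Vertical}. Consider the graded $A[u]$-algebra
\[
Q=C\otimes_{\Z[s]}\Z[u,v],\qquad s\mapsto g,\quad s\mapsto uv,
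\]
where $v$ has weight $1$. The $\Z[s]$-module $\Z[u,v]$ is free on the powers of $u$ and of $v$. Hence
\[
(Q/u)_0\simeq C/g,\qquad Q_{\geq0}\simeq C[v],\qquad Q[1/u]\simeq C[t^{\pm1}].
\]
The map $\psi$ thus gives a graded map $\Rext\to Q$. Its composite with the map $Q\to C$ given by $u\mapsto g$ and $v\mapsto1$ corresponds to $\psi$ under \eqref{Eq:UP}. Composing further with $\sigma$ therefore gives $\xi$. In particular, there is an algebra map
\begin{equation}
\label{Eq:ToA}
A_\xi\otimes_RC[v]\to A.
\end{equation}
On the other hand, inverting $u$ and truncating gives a commutative square of graded algebras
\begin{center}
\begin{tikzcd}
R\ar[r]\ar[d] & {C[v]}\ar[d,"v\mapsto gt"]\\
{A[t]}\ar[r] & {C[t]}.
\end{tikzcd}
\end{center}

Let $\partial\colon C\to C$ be an $A$-linear retraction of $g$. Since $A[t]$ is free on $t$ as an associative algebra, there is a graded $A[t]$-module $M=\bigoplus_{n\geq0}C\langle n\rangle$ on which $t$ acts by $\partial$. The identity $C\to M_0$ extends to an $A[t]$-linear map $C[t]\to M$, which is $\partial^n$ in weight $n$. By the square, the composite
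\[
C[v]\to C[t]\to M
\]
is $R$-linear. In weight $n$ it is $\partial^ng^n\simeq\id$, so it is invertible. Thus the $R$-module $C[v]$ is restricted from $A[t]$, and \eqref{Eq:Vanish} gives
\[
A_\xi\otimes_RC[v]\simeq(A_\xi\otimes_RA[t])\otimes_{A[t]}M=0.
\]
By \eqref{Eq:ToA}, we conclude that $A=0$.
\end{proof}

\begin{Thm}
\label{Thm:FOP}
Let $Z\to X$ be a nonconnectively affine morphism of $\CCC$-stacks. There is a natural monomorphism $\Bl_ZX\to\cD_{Z/X}$, which identifies $\Bl_ZX$ with the stack of nowhere vertical virtual Cartier divisors over $Z\to X$. Every such divisor is strict.
\end{Thm}

\begin{proof}
We apply Corollary~\ref{Cor:Mono} to a divisor $D\to T$. If $P_\delta=0$ for all local forms, then $D\to T$ is nowhere vertical by Proposition~\ref{Prop:VerticalNull}, and strict by Lemma~\ref{Lem:Strict}. If some $P_\delta$ is nonzero, then Proposition~\ref{Prop:NullVertical} provides a vertical local form over the nonzero algebra $P_\delta$.
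\end{proof}

\begin{Rem}
\label{Rem:Maximal}
For any morphism $Z\to X$, the fiber of $\sD_{Z/X}$ over $X\times\{0\}$ has as $A$-points over $X$ the maps $\Spec A/0\to Z$ over $X$. Since $A$ is naturally a retract of $A/0\simeq A\oplus A[1]$, the stack $Z$ is a retract of this fiber. So if $\sD_{Z/X}\to X\times\A^1$ is nonconnectively affine, then so is $Z\to X$.
\end{Rem}

\section{Connective centers}
\label{Sec:Connective}

In this section, $A$ and $B$ are connective. The fiber $I$ of $A\to B$ is then $(-1)$-connective, but there need not be any lower bound for the homotopy of $R$.

\subsection*{Connectivity}
\begin{Lem}
\label{Lem:ZeroLocus}
Let $F$ be a $(-1)$-connective $A$-module, $S$ a connective $A$-algebra, and $\lambda\colon F\to S$ an $A$-linear map. Then $S\otimes_{\LSym_AF}A$ is connective, where $F\to A$ is the zero map.
\end{Lem}

\begin{proof}
The cofiber $K$ of $F\otimes_AS\to S$ is connective. Let $e\in K$ be the image of $1$. The $S$-algebra in question corepresents nullhomotopies of $\lambda$, or equivalently extensions of the unit map over $S\to K$. It is therefore $\LSym_S(K)/(e-1)$, which is connective.
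\end{proof}

The inclusion of $I=R_1$ gives graded maps $\LSym_A(I\langle1\rangle)\to R\to\Rext$, and hence a morphism $\sD_{Z/X}\to\V(\II)$.

\begin{Thm}
\label{Thm:Conn}
Let $Z\to X$ be an affine morphism of $\CCC_{\geq0}$-stacks. The pullback of a connective affine along either of the morphisms
\[
\sD_{Z/X}\to\V(\II),\qquad X\to\Spec\RR_{Z/X}
\]
is a connective affine. In particular, $P_\delta$ is connective for every divisor $\delta$ over a map of connective algebras.
\end{Thm}

\begin{proof}
By base change, we may assume that $Z\to X$ is given by $A\to B$. Put $E=\LSym_A(I)$.

\emph{The first morphism.} Let $E\to S$ be a map to a connective $A$-algebra. We must show that $\Rext\otimes_ES$ is connective. The bar resolution writes $B$ as a geometric realization of free algebras on connective modules, and both $\Rext$ and $E$ commute with this colimit. So we may assume that $B=\LSym_A(M)$ with $M$ connective.

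Put $F=M[-1]$. Lemma~\ref{Lem:Rees}(1) gives a map $F\to I$, and shows that $\Rext$ is obtained from $\LSym_A(F)[u]$ by adjoining a nullhomotopy of $u$ times the tautological map from $F$. Writing $\lambda$ for the composite $F\to I\to S$, we obtain
\[
S_1\coloneqq\Rext\otimes_{\LSym_AF}S\simeq S[u]\otimes_{\LSym_{A[u]}(F\otimes_AA[u])}A[u],
\]
where $F$ maps to $S[u]$ by $u\lambda$. By Lemma~\ref{Lem:ZeroLocus} over $A[u]$, the algebra $S_1$ is connective.

There are two maps $I\to S_1$, one through $\Rext$ and one through $S$, with a given homotopy between their restrictions to $F$. Their difference induces a map $I/F\to S_1$. Over $S_1$, the algebra $\Rext\otimes_ES$ corepresents extensions of the given homotopy to $I$, that is, nullhomotopies of this map. Hence
\[
\Rext\otimes_ES\simeq S_1\otimes_{\LSym_A(I/F)}A.
\]
Since the cofiber $I/F$ is $(-1)$-connective, Lemma~\ref{Lem:ZeroLocus} applies again.

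\emph{The second morphism.} Let $R\to S$ be a map to a connective $A$-algebra. We must show that $A\otimes_RS$ is connective. For an $E$-algebra $Q$, put $Q^\sharp=Q\otimes_EA$, using the zero map $I\to A$. By Lemma~\ref{Lem:Rees}, checking in each weight, we have
\[
R\simeq\Rext\times_{A[t^{\pm1}]}A[t],\qquad\text{and hence}\qquad R^\sharp\simeq(\Rext)^\sharp\times_{A[t^{\pm1}]^\sharp}A[t]^\sharp.
\]
The algebra $(\Rext)^\sharp$ is connective by the first part. The algebras $A[t]^\sharp$, $A[t^{\pm1}]^\sharp$ and $S^\sharp$ are connective by Lemma~\ref{Lem:ZeroLocus}. Therefore $R^\sharp$ is $(-1)$-connective, and so is the cofiber $H$ of $A\to R^\sharp$.

The vertex is zero on $I=R_1$, so it factors through $R^\sharp$. This gives
\[
A\otimes_RS\simeq A\otimes_{R^\sharp}(R^\sharp\otimes_RS)\simeq A\otimes_{R^\sharp}S^\sharp.
\]
The skeletal filtration of the bar construction for the last tensor product, taken relative to $A$, has graded pieces $(H[1])^{\otimes_Am}\otimes_AS^\sharp$ for $m\geq0$. These are connective, which proves the claim.
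\end{proof}

\begin{Rem}
If $A\to B$ is surjective on $\pi_0$, then $E$ is connective, and taking $S=E$ shows that $\Rext$ is connective. In general, the points of $\V(I)$ with values in a discrete algebra $S$ form the $1$-groupoid $\Map_A(I,S)$. Its automorphism groups are $\Hom_{\pi_0A}(\pi_{-1}I,S)$, and $\pi_{-1}I$ is the cokernel of $\pi_0A\to\pi_0B$.
\end{Rem}

\subsection*{Comparison with strict divisors}
\begin{Lem}
\label{Lem:Discrete}
Let $A$ be discrete and let $\delta=(f,\varphi)$ be vertical.
\begin{enumerate}
\item In Definition~\ref{Def:Vertical}, one can choose $C$ discrete. Then $C/g$ is discrete as well.
\item Suppose that $C$ is discrete and $f=0$, and put $\mm=\ker\sigma$. Then the classical quotient $C/g\mm$ is a square-zero extension of $C/g$ by $gC/g\mm\cong A$. The divisor $\delta$ lifts if and only if $\psi$ lifts to a map of $A$-algebras $B\to C/g\mm$.
\end{enumerate}
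\end{Lem}

\begin{proof}
The retraction of $(1,g)$ passes to all truncations of $C$. In particular, $(\tau_{<0}C)/g$ is a summand of $\tau_{<0}C$, so that $\tau_{\geq0}(C/g)\simeq(\tau_{\geq0}C)/g$. Since $B$ is connective, we may thus replace $C$ by $\tau_{\geq0}C$. Since $A$ is discrete, $\sigma$ then factors through $\pi_0C$, and we may replace $C$ by $\pi_0C$. This proves (1), as $C/g$ is a summand of $C$.

For (2), put $C'=(C/g)\times_{A/f}A$. The fibers of $C\to C/g$ and $A\to A/f$ are $C$ and $A$, and the induced map between them is $\sigma$. So the fiber of $C\to C'$ is $\mm$, mapping to $C$ by $g$. Thus $C'\simeq C/g\mm$. The ideal $gC/g\mm$ is isomorphic to $C/\mm=A$, and has square zero since $g\in\mm$. The last claim is the universal property of the pullback $C'$.
\end{proof}

A discrete algebra over a discrete algebra $S$ is \emph{formally smooth} if it has the lifting property against square-zero extensions of discrete $S$-algebras.

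\begin{Def}
\label{Def:Fibers}
An affine morphism $Z\to X$ of $\CCC_{\geq0}$-stacks \emph{has formally smooth fibers} if, for every nonzero discrete algebra $S$ and every $\Spec S\to Z$, there is a nonzero discrete $S$-algebra $S'$ such that $\pi_0\OO(Z\times_X\Spec S')$ is formally smooth over $S'$.
\end{Def}

\begin{Exm}
The condition holds if $Z\to X$ is locally given by maps $A\to B$ with $\pi_0A\to\pi_0B$ formally smooth. It also holds if these maps are epimorphisms of discrete algebras, and in particular for closed immersions. Indeed, $S\to\pi_0(B\otimes_AS)$ is then an epimorphism with a retraction, hence an isomorphism.

For $\CCC=\Mod_\Z$, the condition holds if the classical geometric fibers are smooth, since we can take for $S'$ an algebraically closed field. No flatness is required.
\end{Exm}

\begin{Thm}
\label{Thm:Strict}
Let $Z\to X$ be an affine morphism of $\CCC_{\geq0}$-stacks with formally smooth fibers, for example a closed immersion. A virtual Cartier divisor over $Z\to X$ on a $\CCC_{\geq0}$-stack is a point of $\Bl_ZX$ if and only if it is strict.
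\end{Thm}

\begin{proof}
Points of the blow-up are strict by Theorem~\ref{Thm:FOP}. For the converse, by Corollary~\ref{Cor:Mono} it suffices to show that $P_\delta=0$ for every strict local form $\delta$ with $A$ connective. Suppose not. Since $P_\delta$ is connective by Theorem~\ref{Thm:Conn}, the algebra $\pi_0P_\delta$ is nonzero. After base change to it, $A$ is discrete and nonzero, and $\delta$ is both strict and vertical by Proposition~\ref{Prop:NullVertical}.

By Lemma~\ref{Lem:Strict}(2), the element $f$ is not invertible, so $\pi_0(A/f)\neq0$. After base change to this algebra we have $f=0$, and $\varphi$ induces a map $B\to\pi_0(A/0)=A$. By hypothesis, after one more base change to a nonzero discrete algebra, $\pi_0B$ is formally smooth over $A$.

Now choose $C$ discrete, using Lemma~\ref{Lem:Discrete}(1). The map $\psi$ factors through $\pi_0B$, and therefore lifts along $C/g\mm\to C/g$. By Lemma~\ref{Lem:Discrete}(2), the divisor $\delta$ lifts. This contradicts strictness.
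\end{proof}

\section{Derived algebraic geometry and examples}
\label{Sec:DAG}

Let $\CCC=\Mod_\Z$, with the \'etale topology. The $\CCC_{\geq0}$-stacks are the usual derived stacks.

\subsection*{The intrinsic normal cone}
Let $k$ be a field and $B$ a connective $k$-algebra. A divisor $\delta$ over $k\to B$ with $f=0$ is a map $B\to k/0\simeq k\oplus k[1]$. Up to homotopy, it is a point $z\colon B\to k$ together with a \emph{normal vector}
\[
\nu\in\Ext^1_k(L_z,k),\qquad L_z=L_{B/k}\otimes_Bk.
\]

Write $\pi_0B=Q/J$, with $Q$ a polynomial ring over $k$ in any number of variables. Let $W=Q[u,Jt]\subset Q[t^{\pm1}]$ be the classical extended Rees algebra, so that $W/u=\gr_JQ$. The map $B\to Q/J\to W/u$ gives a map $\Rext\to W$. We say that $(z,\nu)$ is \emph{in the intrinsic normal cone} if $\xi$ is the composite of this map with a $k$-point of $\gr_JQ$.

A $k$-point of $\gr_JQ$ over $z$ restricts to a linear form on $J/J^2$. Up to sign, the associated normal vector is the image of this form under
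\[
\Hom_Q(J/J^2,k)\to\Ext^1_k(L_{\pi_0B/k}\otimes_{\pi_0B}k,k)\subset\Ext^1_k(L_z,k).
\]
For $\pi_0B$ of finite type, we thus get the isomorphism classes of $k$-points of the intrinsic normal cone of $\Spec\pi_0B$ in the sense of \cite{BF}. The condition is invariant under scaling $\nu$, and it is independent of $Q$ by the following result.

\begin{Prop}
\label{Prop:Field}
A divisor over $k\to B$ with $f=0$ is vertical if and only if it is in the intrinsic normal cone.
\end{Prop}

\begin{proof}
If $\gr_JQ$ has a $k$-point, then $u\in W$ is a nonzerodivisor and not a unit. So $(W,u)$ is a split Cartier divisor over $k$, and divisors in the cone are vertical.

Conversely, let $\delta$ be vertical, and choose $C$ discrete by Lemma~\ref{Lem:Discrete}. Lift $Q\to\pi_0B\to C/g$ to a map $Q\to C$. It sends $J$ into $gC$. Hence the map $Q[t^{\pm1}]\to C[1/g]$ with $u\mapsto g$ carries $W$ into the subring $C$. The resulting composite $B\to W/u\to C/g$ is $\psi$. By \eqref{Eq:UP}, the map $\xi$ factors as $\Rext\to W\to C\to k$. Since $u$ maps to $0$, the map $W\to k$ is a point of $\gr_JQ$.
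\end{proof}

\begin{Thm}
\label{Thm:Cone}
Let $Z\to X$ be an affine morphism of derived stacks. A virtual Cartier divisor $D\to T$ over $Z\to X$, with $T$ a derived stack, is a point of $\Bl_ZX$ if and only if the following hold for every field-valued point $\Spec k\to T$.
\begin{enumerate}
\item If the point is not on $D$, then the fiber $Z_k$ is empty.
\item If the point is on $D$, then its normal vector is not in the intrinsic normal cone of the classical truncation of $Z_k$.
\end{enumerate}
\end{Thm}

\begin{proof}
Suppose that $D\to T$ is a point of $\Bl_ZX$. By Theorem~\ref{Thm:FOP}, it is nowhere vertical and strict. Then (2) follows from Proposition~\ref{Prop:Field}. For (1), a local form over $k$ with $f\neq0$ lifts over $B=\OO(Z_k)$, so $B=0$.

Suppose that $D\to T$ is not a point of $\Bl_ZX$. By Corollary~\ref{Cor:Mono}, there is a local form $\delta$ with $A$ connective and $P_\delta\neq0$. By Theorem~\ref{Thm:Conn}, the algebra $P_\delta$ is connective, so it maps to a field $k$. Over $k$, the divisor $\delta$ is vertical by Proposition~\ref{Prop:NullVertical}. If $f\neq0$ in $k$, then (1) fails, because $\OO(Z_k)$ maps to the nonzero algebra $C/g$. If $f=0$ in $k$, then (2) fails by Proposition~\ref{Prop:Field}.
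\end{proof}

\subsection*{The range of the description by strict divisors}
\begin{Lem}
\label{Lem:FieldStrict}
A divisor $\delta=(z,\nu)$ over $k\to B$ with $f=0$ is strict if and only if $\nu\neq0$, if and only if it does not lift over $k$.
\end{Lem}

\begin{proof}
Let $S$ be a nonzero $k$-algebra, possibly nonconnective. The map
\[
\DAlg_k(B,S\oplus S[1])\to\DAlg_k(B,S)
\]
has a section, and $\delta$ lifts over $S$ exactly when it lies in a component that meets this section. The fiber over $z$ is $\Map_k(L_z,S[1])$. Because there is a section, the zero component is the only component of the fiber that maps to such a component. So $\delta$ lifts over $S$ if and only if the image of $\nu$ in $\Ext^1_k(L_z,S)$ vanishes. Since $k\to S$ has a $k$-linear retraction, this happens if and only if $\nu=0$.
\end{proof}

\begin{Thm}
\label{Thm:Range}
Let $Z\to X$ be an affine morphism of derived stacks whose classical geometric fibers are of finite type. Then $\Bl_ZX$ classifies strict virtual Cartier divisors on derived stacks if and only if these fibers are smooth.
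\end{Thm}

\begin{proof}
If the fibers are smooth, apply Theorem~\ref{Thm:Strict}. Otherwise, there are an algebraically closed field $k$ and a fiber $Z_k=\Spec B$ such that $\pi_0B$ is singular at a $k$-point $z$. By Theorem~\ref{Thm:FOP}, it suffices to find a divisor over $k\to B$ which is strict and vertical. The construction is a variant of the classical detection of singularities by curvilinear obstructions, cf.\ \cite[\S4]{BF}.

Write the local ring of $\pi_0B$ at $z$ as $O/J$, where $(O,\nn)$ is a regular local $k$-algebra, essentially of finite type, and $0\neq J\subset\nn^2$. The closed fiber of the classical blow-up of $\Spec O$ in $J$ is a nonempty projective $k$-scheme. Choose a $k$-point on it. This is a map $\sigma\colon C\to k$ from a chart $C=O[J/g]$, with $0\neq g\in J$. Since $C$ is a domain and $\sigma(g)=0$, the pair $(C,g)$ is a split Cartier divisor over $k$. Together with $\psi\colon B\to O/J\to C/g$, it defines a vertical divisor $\delta$ with $f=0$.

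Suppose that $\delta$ is not strict. By Lemmas~\ref{Lem:FieldStrict} and~\ref{Lem:Discrete}, the map $\psi$ lifts to $C/g\mm$, where $\mm=\ker\sigma$. This lift extends to the localization $O/J$ of $\pi_0B$, since square-zero extensions reflect units. Subtracting the composite $O\to O/J\to C/g\mm$ from the natural map $O\to C/g\mm$ gives a $k$-derivation
\[
O\to gC/g\mm\cong k,
\]
where $O$ acts on the target through $O/\nn$. Such a derivation vanishes on $\nn^2$. But it sends $g\in\nn^2$ to the class of $g$, which is nonzero. This is a contradiction.
\end{proof}

\subsection*{Examples}
\begin{Exm}
\label{Ex:Lci}
Let $Z\to X$ be a flat, affine, local complete intersection morphism of classical schemes. Every normal vector of a fiber is in the intrinsic normal cone. By Theorem~\ref{Thm:Cone}, a connective point of $\Bl_ZX$ therefore has $D=\emptyset$, and is just a map $T\to X$ that avoids the image of $Z$. For $\G_m\to\A^1$ we obtain the formal completion of $\A^1$ at the origin, so blow-ups need not be algebraic.

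For $\Spec k[y]/(y^2)\to\Spec k$, the blow-up has no nonempty connective points. Yet there is a strict divisor over $k$, namely the vertical divisor given by $C=k[y]$, $g=y^2$ and $\sigma(y)=0$. Indeed, $k[y]/(y^3)\to k[y]/(y^2)$ has no section.
\end{Exm}

\begin{Exm}
Let $k$ be algebraically closed, $X=\Spec k$ and $Z=\Spec k[x,y]/(x,y)^2$. The space of normal vectors is $k^3$, with coordinates $v_1,v_2,v_3$ corresponding to $x^2,xy,y^2$. The intrinsic normal cone is given by $v_1v_3=v_2^2$. So the isomorphism classes of $k$-points of $\Bl_ZX$ form the complement of a conic in $\PP^2$, whereas the strict divisors form all of $\PP^2$. Each point has automorphism group $\Hom_k(L_z,k)=k^2$. The blow-up is thus nonempty and has nontrivial stabilizers.
\end{Exm}

\begin{Exm}
\label{Ex:Periodic}
Theorem~\ref{Thm:Strict} fails on nonconnective test objects, even for closed immersions. Let $B=\Q\oplus\Q[2]$ be the trivial square-zero extension, so that $Z=\Spec B\to X=\Spec\Q$ is a closed immersion. Let $S=\Q[\beta^{\pm1}]$, with $\beta$ in homological degree $2$. Since $S[2]\simeq S$ as $S$-modules, we have
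\[
B\otimes_\Q S\simeq S\oplus S\simeq\Q[y]/(y^2)\otimes_\Q S
\]
as $S$-algebras. The base change to $S$ of the divisor from Example~\ref{Ex:Lci} is therefore a divisor over $Z\to X$ which is strict and vertical. By Theorem~\ref{Thm:FOP}, it is not a point of $\Bl_ZX$.
\end{Exm}

\end{document}
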